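\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\vspace*{0.2cm}

\centerline{\Large\bf Sharp conditions for the well-posedness}

\vskip .1in

\centerline{\Large\bf of Fokker--Planck--Kolmogorov equations}

\vskip .1in

\centerline{\Large\bf with potential terms on arbitrary domains}

\vskip 0.3in

{\it We find the exact Sobolev regularity of the diffusion matrix under which a
Lyapunov function guarantees that the Cauchy problem has a unique solution.
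The examples proving sharpness include a uniformly elliptic time-dependent
diffusion in the plane that is not unique in law. For locally bounded
coefficients we also give a necessary and sufficient condition for
well-posedness.}

\vskip 0.2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{\sc Introduction}

Let $D\subset\R^d$ be open, let $T>0$, and let $\nu$ be a probability measure
on $D$. Our subject is the problem
\begin{equation}\label{e1}
\partial_t\mu=\partial_{x_i}\partial_{x_j}(a^{ij}\mu)-\partial_{x_i}(b^i\mu)+c\mu,
\quad \mu|_{t=0}=\nu .
\end{equation}
Repeated indices are summed, except in Section 4.

Kolmogorov \cite{K} asked when such a problem has exactly one solution.
Manita and Shaposhnikov \cite[Theorem 3.6]{MS} proved that this is so, in a
natural class of flows of subprobability measures, under a global and a local
hypothesis. The global one is the existence of a Lyapunov function. The local
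one is that $A=(a^{ij})$ be locally nondegenerate and locally Lipschitz in $x$,
that $b$ be locally bounded, and that $c\le0$ be locally integrable to a power
greater than $(d+2)/2$. The subject is surveyed in \cite[Chapter 9]{BKRS} and
\cite{BRS23}. Some global hypothesis is needed even for $A=I$, see \cite{BKS}.

Less is known about the local hypothesis. For $A$ of class $VMO_x$, uniqueness
was proved in \cite{BRS11} and \cite[Theorem 3.1]{MS} among solutions with an
additional integrability property. The superposition principle
\cite{F,Tr,BRS21} reduces uniqueness to the martingale problem when $D=\R^d$,
$c=0$ and the coefficients obey a global integrability condition. For a
measurable uniformly elliptic $A$, the martingale problem is well-posed if
$d=1$, and also if $d=2$ and $A$ does not depend on $t$ (see \cite{SV}).
Nadirashvili \cite{N} and Safonov \cite{Sa99} showed that it can have several
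solutions if $d\ge3$. To our knowledge, no uniformly elliptic counterexample
has been known for $d=2$ and time-dependent $A$, nor in any dimension for $A$
with a Sobolev derivative.

We determine how far the Lipschitz condition can be relaxed on the scale
\begin{equation}\label{S}
\nabla_xA\in L^q\bigl((0,T);L^p(U)\bigr)\quad\text{for all open } U\Subset D,
\qquad 1\le p,q\le\infty,
\end{equation}
in which it is the case $p=q=\infty$. Theorems \ref{main} and \ref{sharp} give
the following answer.
{\it For $d\ge2$, the theorem of Manita and Shaposhnikov remains true with
\eqref{S} in place of the Lipschitz condition if and only if}
\begin{equation}\label{range}
\frac dp+\frac2q\le1\quad\text{\it and}\quad (p,q)\ne(d,\infty).
\end{equation}
For time-independent $A$ and $d\ge3$, the class $W^{1,p}_{loc}$ suffices if and
only if $p\ge d$. In the remaining cases ($d=1$, or $d=2$ and $A$ independent
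of $t$) no regularity of $A$ is needed, provided that $c$ is locally in
$L^{d+1}$. The counterexamples have $b=0$, $c=0$ and a diagonal uniformly
elliptic $A$, and uniqueness fails in them for every initial measure.

The positive results come from a criterion, Theorem \ref{crit}, that assumes
neither regularity nor nondegeneracy. It says that, for locally bounded
coefficients, the problem has a unique conservative solution for all initial
data exactly when the martingale problem is well-posed up to exit from compact
sets and the killed process does not reach the boundary. Unbounded drifts are
not treated in this paper.

Let us fix the terminology, which follows \cite{MS}. Let $D_k$ be bounded open
sets with $\overline{D_k}\subset D_{k+1}$ and $\bigcup_kD_k=D$. Throughout, the
coefficients are Borel functions on $D\times[0,T]$, the matrix $A$ is symmetric
and nonnegative, $c\le0$, and $A$ and $b$ are bounded on each
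$D_k\times[0,T]$. Put
$$
L_0\varphi=a^{ij}\partial_{x_i}\partial_{x_j}\varphi+b^i\partial_{x_i}\varphi,
\qquad L\varphi=L_0\varphi+c\varphi .
$$
The class $\cM_\nu$ consists of the measurable flows of nonnegative measures
$(\mu_t)$ on $D$ such that $c\in L^1(\mu_t\,dt)$ and, for each
$\varphi\in C_0^\infty(D)$ and a.e. $t$,
\begin{equation}\label{weak}
\int_D\varphi\,d\mu_t=\int_D\varphi\,d\nu+\int_0^t\!\!\int_DL\varphi\,d\mu_u\,du,
\end{equation}
\begin{equation}\label{mass}
\mu_t(D)+\int_0^t\!\!\int_D|c|\,d\mu_u\,du\le1 .
\end{equation}
Flows that agree for a.e. $t$ are identified. We use the version for which
\eqref{weak} and \eqref{mass} hold for all $t\in[0,T]$. A solution is
{\it conservative} if \eqref{mass} is an equality for a.e. $t$. When the initial
time is $s$ we write $\cM_{s,\nu}$. Two hypotheses of \cite{MS} will be used.

\smallskip
(H1) For each $k$ there is $m_k>0$ such that $A\ge m_kI$ on $D_k\times[0,T]$.

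(L) There are $V\in C^2(D)$ and $K>0$ such that
$\inf_{D_{k+1}\setminus D_k}V\to+\infty$ and $LV\le K+KV$.
\smallskip

A bounded function $g$ on $\R^{d+1}$ belongs to $VMO_x$ if
\begin{equation}\label{vmo}
r^{-2}|U|^{-2}\int_t^{t+r^2}\!\!\int_U\int_U|g(y,u)-g(z,u)|\,dy\,dz\,du\to0
\quad\text{as } r\to0,
\end{equation}
uniformly in $t$ and in balls $U$ of radius $r$. We write $A\in VMO_{x,loc}$ if
$\chi a^{ij}$, extended by zero, is in $VMO_x$ for all $\chi\in C_0^\infty(D)$.

\section{\sc Existence results}

In this section we build a solution from the martingale problem. Extend the
coefficients by zero outside $D$. Let $X$ be the coordinate process on
$C([0,T];\R^d)$, with natural filtration $(\cF_t)$, and put
$$
\tau_k=T\wedge\inf\{t\colon X_t\notin D_k\},\qquad
\Gamma_t=\int_0^t|c(X_u,u)|\,du .
$$
A probability measure $P$ {\it solves the martingale problem up to} a stopping
time $\sigma\le\tau_k$ if
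$\varphi(X_{t\wedge\sigma})-\int_0^{t\wedge\sigma}L_0\varphi(X_u,u)\,du$
is a $P$-martingale for all $\varphi\in C_0^\infty(\R^d)$. Solutions that agree
on $\cF_\sigma$ are identified. A {\it consistent family} with initial law $\nu$
is a sequence $(P^k)$ of solutions up to $\tau_k$ such that $X_0$ has law $\nu$
and $P^{k+1}=P^k$ on $\cF_{\tau_k}$. The definitions for an initial time $s$
are the same. Consider the following local condition, which does not involve $c$.

\smallskip
(M) For all $k$, $s\in[0,T)$ and $x\in D_k$ there is exactly one solution up to
$\tau_k$ with $X_s=x$.
\smallskip

We use some standard facts, see \cite[Chapters 6 and 10]{SV}. The triples
$(s,x,P)$, where $P$ is a solution up to $\tau_k$ with $X_s=x$, form a Borel
set. Hence, if solutions exist for all $k,s,x$, they can be chosen universally
measurably in $(s,x)$, and pasting extends every solution up to a time
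$\sigma\le\tau_k$ to a consistent family. Under (M) there is therefore exactly
one consistent family with a given initial law, and it agrees on $\cF_\sigma$
with every solution up to $\sigma$ that has this initial law. Condition (M)
holds if on each $D_k\times[0,T]$ the operator $L_0$ coincides with an operator
on $\R^d$ that has bounded coefficients and a well-posed martingale problem.

For a consistent family, $t<T$ and an $\cF_t$-measurable $\xi\ge0$, put
$$
\mathbf E_t[\xi]=\lim_{k\to\infty}E^k\bigl[\xi e^{-\Gamma_t};\,t<\tau_k\bigr],
\qquad \mu^P_t(B)=\mathbf E_t[1_B(X_t)] .
$$
The sequence under the limit is nondecreasing. We shall assume that
\begin{equation}\label{C}
\Gamma_{\tau_k}<\infty\quad P^k\text{-a.s. for every } k,
\end{equation}
which is automatic if $c$ is bounded on each $D_k\times[0,T]$.

\begin{theorem}\label{exist}
Let $(P^k)$ be a consistent family with initial law $\nu$ that satisfies
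\eqref{C}. Then $\mu^P\in\cM_\nu$ and, for $t<T$,
\begin{equation}\label{loss}
\mu^P_t(D)+\int_0^t\!\!\int_D|c|\,d\mu^P_u\,du=1-\ell(t),\qquad
\ell(t):=\lim_{k\to\infty}E^k\bigl[e^{-\Gamma_{\tau_k}};\,\tau_k\le t\bigr].
\end{equation}
If {\rm(L)} holds, then $\ell=0$.
\end{theorem}

\begin{proof}
1. Let $0\le h\le1$ be $\cF_s$-measurable. For $s\le t<T$ put
$\alpha^{h,k}_t(B)=E^k[h1_B(X_t)e^{-\Gamma_t};\,t<\tau_k]$, and let $\alpha^h_t$
be the increasing limit of these measures. By \eqref{C}, the function
$e^{-\Gamma}$ is absolutely continuous on $[0,\tau_k]$ with derivative
$ce^{-\Gamma}$. Hence
$$
\alpha^{h,k}_t(D)+\int_s^t\!\!\int_D|c|\,d\alpha^{h,k}_u\,du
+E^k\bigl[he^{-\Gamma_{\tau_k}};\,s<\tau_k\le t\bigr]=\alpha^{h,k}_s(D).
$$
If $\varphi\in C_0^\infty(D_k)$, then
$\varphi(X_{t\wedge\tau_k})e^{-\Gamma_{t\wedge\tau_k}}
-\int_0^{t\wedge\tau_k}e^{-\Gamma_u}L\varphi(X_u,u)\,du$
is a bounded martingale, and $\varphi(X_{\tau_k})=0$ when $\tau_k<T$. Taking
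expectations with the weight $h$ and letting $k\to\infty$, we find
\begin{equation}\label{alpha}
\int_D\varphi\,d(\alpha^h_t-\alpha^h_s)=\int_s^t\!\!\int_DL\varphi\,d\alpha^h_u\,du,
\qquad
\alpha^h_t(D)+\int_s^t\!\!\int_D|c|\,d\alpha^h_u\,du\le\alpha^h_s(D).
\end{equation}
The case $h=1$, $s=0$ gives $\mu^P\in\cM_\nu$ and \eqref{loss}.

2. Assume (L). Since $c\le0$, after adding a constant to $V$ and doubling $K$
we have $V\ge1$ and $LV\le KV$. Then $V(X_t)e^{-Kt-\Gamma_t}$, stopped at
$\tau_k$, is a supermartingale on $\{X_0\in D_j\}$ for $j\le k$. Therefore
$$
E^k\bigl[e^{-\Gamma_{\tau_k}};\,\tau_k\le t\bigr]\le
\nu(D\setminus D_j)+e^{KT}\sup_{D_j}V\Big/\inf_{\partial D_k}V .
$$
Let $k\to\infty$ and then $j\to\infty$.
\end{proof}

\section{\sc Uniqueness results}

We show that under (M) the flow $\mu^P$ is the smallest element of $\cM_\nu$.
The tool is Trevisan's superposition principle \cite[Theorem 2.5]{Tr}.
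{\it Let $(\pi_t)_{0\le t\le T}$ be a weakly continuous flow of probability
measures on a Euclidean space that solves an equation of the form \eqref{e1}
with $c=0$ and with Borel coefficients integrable against $\pi_t\,dt$. Then the
martingale problem on $[0,T]$ has a solution with marginals $\pi_t$.}
We apply it to a cut-off solution, with one extra variable that converts
creation and killing of mass into transport. For the continuity equation, a
superposition principle without global assumptions was given in \cite{ACF}.

For fixed $k$ and $z\in(0,1)$ put
$\sigma_z=\tau_k\wedge\inf\{t\colon\Gamma_t=\ln(1/z)\}$. This is a stopping
time, since $\Gamma$ is adapted, nondecreasing, left-continuous, and can jump
only to $+\infty$.

\begin{lemma}\label{lift}
Let $\mu\in\cM_\nu$. For $\nu\otimes dz$-almost all $(x,z)\in D_k\times(0,1)$
there is a solution $Q_{x,z}$ of the martingale problem up to $\sigma_z$ with
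$X_0=x$ such that, for all $t<T$ and Borel $B\subset D$,
$$
\mu_t(B)\ge\int_{D_k}\int_0^1Q_{x,z}(X_t\in B,\ t<\sigma_z)\,dz\,\nu(dx).
$$
\end{lemma}

\begin{proof}
1. We may assume that $\nu(D_k)>0$. Take $\chi=\psi^2$, where
$\psi\in C_0^\infty(D)$, $0\le\psi\le1$ and $\psi=1$ on $D_k$. The first and
second derivatives of $\chi$ vanish on $\{\chi=0\}$. On $\{\chi>0\}$ put
$$
\widetilde L\varphi=L_0\varphi+2\chi^{-1}(A\nabla\chi,\nabla\varphi),
\qquad g=\chi^{-1}L\chi ,
$$
and let both be zero elsewhere. The measures $\gamma_t=\chi\mu_t$ are weakly
continuous in $t$, and $g$ and the coefficients of $\widetilde L$ are
integrable against $\gamma_t\,dt$. By \eqref{weak} for $\chi\varphi$,
$$
\frac{d}{dt}\int\varphi\,d\gamma_t=\int(\widetilde L\varphi+g\varphi)\,d\gamma_t,
\qquad\varphi\in C^\infty(\R^d).
$$
On $D_k$ we have $\widetilde L=L_0$ and $g=c$.

2. Define measures $\pi_t$ on $\R^d\times\R$ by
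\begin{multline*}
\int\Phi\,d\pi_t=\int\!\!\int_0^1\Phi(x,z)\,dz\,d\gamma_t
+\int_0^t\!\!\int\Phi(x,1+t-u)\,g^-(x,u)\,d\gamma_u\,du\\
+\int_t^T\!\!\int\Phi(x,t-u)\,g^+(x,u)\,d\gamma_u\,du .
\end{multline*}
They are weakly continuous in $t$ and have constant finite mass. Let
$v=(1-z)g^++zg^-$. Let $\mathcal L=\widetilde L+v\partial_z$ for $0<z<1$, and
$\mathcal L=\partial_z$ for other $z$. Since
$$
\int_0^1v\,\partial_z\Phi\,dz=g^-\Phi(x,1)-g^+\Phi(x,0)+g\int_0^1\Phi\,dz,
$$
we have $\frac{d}{dt}\int\Phi\,d\pi_t=\int\mathcal L\Phi\,d\pi_t$ for
$\Phi\in C_0^\infty(\R^{d+1})$. The coefficients of $\mathcal L$ are integrable
against $\pi_t\,dt$. By the superposition principle, applied after
normalization, there is a finite measure $Q$ on paths $(X,Z)$ that has
marginals $\pi_t$ and solves the martingale problem for $\mathcal L$.

3. The coordinate $Z$ has no martingale part. While $(X,Z)$ stays in
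$D_k\times(0,1)$, it satisfies $\dot Z=|c|Z$. So a path starting in this set
has $Z_t=Z_0e^{\Gamma_t}$ until it leaves the set, which happens at time
$\sigma_{Z_0}$ if $\sigma_{Z_0}<T$. Let $Q_{x,z}$ be the conditional law of $X$
given $(X_0,Z_0)=(x,z)$. For almost all $(x,z)\in D_k\times(0,1)$ it solves the
martingale problem for $L_0$ up to $\sigma_z$. Finally, $\pi_0=\nu\otimes dz$
on $D_k\times(0,1)$, and
$$
\mu_t(B)\ge\pi_t\bigl((B\cap D_k)\times(0,1)\bigr)\ge
Q\bigl((X_0,Z_0)\in D_k\times(0,1),\ X_t\in B,\ t<\sigma_{Z_0}\bigr).\qedhere
$$
\end{proof}

\begin{theorem}\label{minimal}
Assume {\rm(M)}, and let the consistent family with initial law $\nu$ satisfy
\eqref{C}. Then $\cM_\nu$ consists of the flows $\mu^P+\eta$, where $\eta$ is
any nonnegative solution of \eqref{weak} with zero initial measure such that
$$
\eta_t(D)+\int_0^t\!\!\int_D|c|\,d\eta_u\,du\le\ell(t)\quad\text{for a.e. }t.
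$$
In particular, if $\ell=0$, then $\cM_\nu=\{\mu^P\}$ and $\mu^P$ is conservative.
\end{theorem}

\begin{proof}
Let $\mu\in\cM_\nu$. By (M), the measure $Q_{x,z}$ of Lemma \ref{lift} agrees
on $\cF_{\sigma_z}$ with the solution up to $\tau_k$ starting at $x$. Under the
latter, $\{t<\sigma_z\}=\{t<\tau_k,\ z<e^{-\Gamma_t}\}$ a.s. Integration in $z$
and $x$ gives $\mu_t(B)\ge E^k[1_B(X_t)e^{-\Gamma_t};\,t<\tau_k]$. Hence
$\mu\ge\mu^P$. The rest follows from Theorem \ref{exist} by linearity.
\end{proof}

For the converse we adapt the usual argument that passes from one-dimensional
marginals to laws, cf. \cite[Section 6.2]{SV} and \cite{Tr}.

\begin{lemma}\label{marg}
Let $c$ be bounded on each $D_k\times[0,T]$. If $\cM_\nu$ has at most one
element, then there is at most one consistent family with initial law $\nu$.
\end{lemma}

\begin{proof}
Take two families and mark the objects belonging to the second one by a bar.
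We claim that $\mathbf E_{t_n}[h]=\bar{\mathbf E}_{t_n}[h]$ for
$h=f_1(X_{t_1})\cdots f_n(X_{t_n})$, where $t_1\le\dots\le t_n<T$ and
$0\le f_i\le1$. For $n=1$ this follows from Theorem \ref{exist}. Assume it for
$n$ and put $s=t_n$. Then $\alpha^h_s=\bar\alpha^h_s$. By \eqref{alpha}, the
flow equal to $\mu^P_t$ for $t\le s$ and to $\bar\alpha^h_t+\alpha^{1-h}_t$ for
$t\ge s$ belongs to $\cM_\nu$. So it equals $\mu^P$, and
$\bar\alpha^h_t=\alpha^h_t$ for $t\ge s$. This is the claim for $n+1$.

Thus $\mathbf E_t=\bar{\mathbf E}_t$ on $\cF_t$. As $e^{-\Gamma_t}>0$ for
$t<\tau_k$, the measures $P^k$ and $\bar P^k$ agree on the sets
$G\cap\{t<\tau_k\}$, $G\in\cF_t$. They also agree on $\cF_0$. By the continuity
of paths, these sets generate $\cF_{\tau_k}$.
\end{proof}

\begin{theorem}\label{crit}
Let $c$ be bounded on each $D_k\times[0,T]$. The following are equivalent.

{\rm(i)} For all $s\in[0,T)$ and all probability measures $\nu$, the class
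$\cM_{s,\nu}$ has exactly one element, and this element is conservative.

{\rm(ii)} Condition {\rm(M)} holds, and $\ell=0$ for all initial times and laws.

\noindent
Under {\rm(L)}, all the classes $\cM_{s,\nu}$ are singletons if and only if
{\rm(M)} holds.
\end{theorem}

\begin{proof}
Theorem \ref{minimal} shows that (ii) implies (i). Suppose that all the classes
$\cM_{s,\nu}$ are singletons. Apply Lemma \ref{lift} with $\nu=\delta_x$ and
$z<\exp(-T\sup_{D_k\times[0,T]}|c|)$. Then $\sigma_z=\tau_k$, so solutions up
to $\tau_k$ exist for all $k,s,x$. Each of them extends to a consistent family,
and Lemma \ref{marg} yields (M). The unique element of $\cM_{s,\nu}$ is now
$\mu^P$. By Theorem \ref{exist}, it is conservative if and only if $\ell=0$,
and (L) implies $\ell=0$.
\end{proof}

The next theorem is the positive half of the main result.

\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(L)} and one of the following conditions.

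{\rm(a)} $A\in VMO_{x,loc}$, and $c\in L^\beta(D_k\times(0,T))$ for some
$\beta>(d+2)/2$ and all $k$.

{\rm(b)} Either $d=1$, or $d=2$ and $A$ does not depend on $t$; and
$c\in L^{d+1}(D_k\times(0,T))$ for all $k$.

\noindent
Then for every probability measure $\nu$ the class $\cM_\nu$ has exactly one
element, and this element is conservative. The inclusion $A\in VMO_{x,loc}$
holds if \eqref{S} is satisfied with exponents as in \eqref{range}, and also if
$A$ does not depend on $t$ and belongs to $W^{1,d}_{loc}(D)$.
\end{theorem}

\begin{proof}
1. By Theorems \ref{exist} and \ref{minimal}, it suffices to check (M) and
\eqref{C}. Fix $k$ and take $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and
$\chi=1$ on $D_k$. Let $\widetilde L$ be the operator on $\R^d$ with diffusion
matrix $\chi A+(1-\chi)I$ and drift $\chi b$. Its coefficients are bounded and
it is uniformly elliptic. Its martingale problem is well-posed: in case (a) by
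\cite{Kr07}, and in case (b) by \cite[Exercises 7.3.3, 7.3.4]{SV} and
Girsanov's theorem. This gives (M).

2. Krylov's estimate \cite[Chapter 2]{Kr80} states that
\begin{equation}\label{kry}
E\int_0^T|h(X_t,t)|\,dt\le C\|h\|_{L^{d+1}}
\end{equation}
for solutions of such a martingale problem, with $C$ depending only on $d$,
$T$, the ellipticity constant and the bounds on the coefficients. This gives
\eqref{C} in case (b). In case (a), let $h\ge0$ be bounded with compact
support. By \cite{Kr07}, the problem $\partial_tu+\widetilde Lu=-h$,
$u(\cdot,T)=0$ has a solution that belongs to $W^{1,2}_\beta$ for every
$\beta\in(1,\infty)$, with norm at most $C_\beta\|h\|_{L^\beta}$. It\^o's
formula, which applies by \eqref{kry}, and the Sobolev embedding give
$E\int_0^Th(X_t,t)\,dt\le\sup|u|\le C\|h\|_{L^\beta}$ for finite
$\beta>(d+2)/2$. Monotone convergence yields \eqref{C}.

3. By the Poincar\'e and H\"older inequalities, the expression in \eqref{vmo}
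is at most
$$
Cr^{1-d/p-2/q}\,\|\nabla_xg\|_{L^q((t,t+r^2);L^p(U))}.
$$
Take $g=\chi a^{ij}$. Under \eqref{range}, either the power of $r$ is positive,
or it is zero and $q<\infty$. In the second case the norm tends to zero
uniformly, by the absolute continuity of the integral in $t$. For
time-independent $A$ and $p=d$, use the absolute continuity of the integral
in~$x$.
\end{proof}

\begin{remark}\rm
Theorem \ref{main} contains \cite[Theorem 3.6]{MS}. Here we read the condition
on $c$ in that theorem as integrability on $D_k\times(0,T)$, as in
\cite[Theorem 2.3]{MS}. Some condition at $t=0$ is necessary, since $\cM_\nu$
is empty for $c=-1/t$. For $c=0$ and $D=\R^d$, uniqueness in case (a) can also
be approached by combining \cite[Theorem 3.1]{MS} with the estimate for $|LV|$
in \cite{BRS21}. The new points are the criterion and the sharpness of
\eqref{range}.
\end{remark}

\begin{example}\rm
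Let $D=(-1,1)$, $\alpha>0$, $c=0$, and
$$
Lu=\omega(x,t)(1-|x|)^{2\alpha}u''+\bigl(\operatorname{sgn}x-\tan(\pi x/2)\bigr)u' .
$$
The case $\omega=1/2$ is treated in \cite{MS}. Now let $\omega$ be any Borel
function with values between two positive constants. For $V=(1-x^2)^{-1}$ we
have $LV\to-\infty$ as $|x|\to1$, uniformly in $t$, so (L) holds. By Theorem
\ref{main}(b), there is a unique solution for every $\nu$, and it consists of
probability measures.
\end{example}

\section{\sc Nonuniqueness results}

We now prove that Theorem \ref{main} fails outside the stated range.

\begin{theorem}\label{sharp}
Let $D=\R^d$, $b=0$, $c=0$ and $T>0$. There is a bounded, uniformly elliptic,
diagonal Borel matrix $A$, equal to $I$ for large $|x|$, such that for every
probability measure $\nu$ the class $\cM_\nu$ contains infinitely many
probability solutions, and such that any prescribed one of the following holds.

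{\rm(i)} $\nabla_xA\in L^q((0,T);L^p(\R^d))$, where $d\ge2$ and $d/p+2/q>1$.

{\rm(ii)} $\nabla_xA\in L^\infty((0,T);L^d(\R^d))$, where $d\ge2$.

{\rm(iii)} $A$ does not depend on $t$ and $\nabla A\in L^p(\R^d)$, where
$d\ge3$ and $p<d$.
\end{theorem}

Such matrices satisfy (H1), and (L) holds with $V=|x|^2$.

We shall construct functions $f$ and $g$ whose sum violates the maximum
principle, although they are subsolutions for one and the same operator outside
a few small boxes. Inside the boxes each is a subsolution for its own operator.
A self-similar iteration shrinks the boxes to a null set and keeps the
ellipticity constant fixed. Inserting localized one-dimensional oscillations is
an idea from convex integration, cf. \cite{AFS}, and concentrating them is in
the spirit of \cite{MoS}. We need three independent directions, one of which
may be time. Time plays a similar role in Silvestre's singular solutions
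\cite{Si}. For a recent failure of regularity in three elliptic variables, see
\cite{LST}.

In cases (i) and (ii) let $\cI=\{0,1,\dots,d\}$, and in case (iii) let
$\cI=\{1,\dots,d\}$. Thus $|\cI|\ge3$. Write $y=(y_i)_{i\in\cI}$, where
$y_0=t$ and $y_i=x_i$. Put $e_0=1$, $e_i=2$ for $i\ne0$, and
$\cD_i=\partial_{y_i}^{e_i}$. Inequalities in $\R^2$ are understood
componentwise, and $\one=(1,1)$. An $\R^2$-valued function $F$ is {\it good} at
$y$ if $\sum_i\alpha_i\cD_iF(y)>0$ for some numbers $\alpha_i\ge0$. These
numbers can then be taken strictly positive.

Let $Q=(-1,1)^{\cI}$ and $\delta=10^{-3}/d$. Fix an even nonnegative function
$\phi\in C_0^\infty((-1/2,1/2))$ with integral $1$. Fix
$\chi\in C_0^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-3/4,3/4]^{\cI}$. For a tuple $\zeta=(\zeta_i)_{i\in\cI}$ of vectors in
$\R^2$ put
$$
S_i^\zeta(y)=\delta\one+\phi(y_i)\zeta_i .
$$
Let $F^\zeta$ be the sum of functions of the single variables $y_i$ such that
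$\cD_iF^\zeta=S_i^\zeta$. The summands with $i\ne0$ are taken even and zero at
$0$, and the summand with $i=0$ is taken zero at $-1$.

A rectangle $B=\prod_i(z_i-\rho_i,z_i+\rho_i)$ has local coordinates
$\hat y_i=(y_i-z_i)/\rho_i$. Its {\it core} is the set where all
$|\hat y_i|<1/2$. Let $\Lambda$ be a positive diagonal $2\times2$ matrix. We
say that $F$ {\it dominates} $(\zeta,\Lambda)$ in $B$ if
$$
\rho_i^{e_i}\cD_iF(y)\ge\Lambda S_i^\zeta(\hat y)\qquad(y\in B,\ i\in\cI).
$$
In this case, for every $W\in C_0^\infty(Q;\R^2)$, the function
$\widetilde F=F+\Lambda W(\hat y)$ satisfies
\begin{equation}\label{transplant}
\rho_i^{e_i}\cD_i\widetilde F(y)\ge\Lambda\,[\cD_i(F^\zeta+W)](\hat y)
\qquad(y\in B).
\end{equation}
So $\widetilde F$ is good at $y$ if $F^\zeta+W$ is good at $\hat y$. If
$F^\zeta+W$ dominates $(\zeta',\Lambda')$ in a rectangle $B'\subset Q$, then
$\widetilde F$ dominates $(\zeta',\Lambda\Lambda')$ in the copy of $B'$ inside
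$B$.

\begin{lemma}\label{move}
Let $\zeta$, a set $\cJ\subset\cI$ and vectors $\eta_i\in\R^2$, $i\in\cJ$, be
given. There is $C$ such that the following holds for all large integers $m$.
For $i\notin\cJ$ put $\rho_i=m^{-2}$ if $i\ne0$, and $\rho_0=m^{-4}$. For
$i\in\cJ$ let $\rho_i\in(0,m^{-5}]$ be arbitrary. Then there are a smooth $W$
with $\operatorname{supp}W\subset\operatorname{supp}\chi$ and $|W|\le C/m$, and
at most $(4m^4)^{|\cI|}$ disjoint rectangles in $(-3/4,3/4)^{\cI}$ with
half-sides $\rho_i$, with two properties.

{\rm(a)} $F^\zeta+W$ is good in $\overline Q$ outside the cores of the rectangles.

{\rm(b)} In each rectangle $F^\zeta+W$ dominates $(\zeta',m^{-3}I)$, where
$\zeta_i'=\zeta_i-4\delta\one$ for $i\notin\cJ$ and
$\zeta'_i=\pm\eta_i-4\delta\one$ for $i\in\cJ$. The signs depend on the
rectangle.

\noindent
If $0\in\cI$, the same holds, with another $W$, for the rectangles translated
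in time by any $\sigma\in[0,1/m]$.
\end{lemma}

\begin{proof}
1. Fix an even nonnegative $\psi\in C_0^\infty((-2,2))$ with integral $3$ that
equals $1$ on $[-1,1]$. Fix $i$ and write $s=y_i$, $e=e_i$, $\rho=\rho_i$. The
{\it cell} with centre $z$ and vector $\omega$ is the function
$$
m^{-3}\rho^{-e}\,\Pi_\omega\Bigl(\frac{s-z}{\rho}\Bigr),\qquad
\Pi_\omega=\delta(\psi-3\phi)\one+\phi\,\omega .
$$
Let $M=m^4$ if $i\in\cJ$, let $M=m$ if $0\ne i\notin\cJ$, and let $M=m^3$ if
$i=0\notin\cJ$. Choose $z_1<\dots<z_M$ with $\int_{-1}^{z_n}\phi=(n-\frac12)/M$.
These points are at least $(M\max\phi)^{-1}$ apart, while $\rho\le(mM)^{-1}$.

If $i\notin\cJ$, place a cell with vector $\zeta_i$ at each $z_n$. If
$i\in\cJ$, place four cells at $z_n-6\rho$, $z_n-2\rho$, $z_n+2\rho$,
$z_n+6\rho$, with vectors
$$
\eta_i+\varepsilon\zeta_i,\quad-\eta_i+\varepsilon\zeta_i,\quad
-\eta_i+\varepsilon\zeta_i,\quad\eta_i+\varepsilon\zeta_i,
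\qquad\varepsilon=\rho^{e-1}/(4m).
$$
For $i=0$, translate all cells by $\sigma$. For large $m$ the cells have
disjoint supports in $(-2/3,2/3)$. Let $\Sigma_i$ be their sum.

2. We claim that $\Sigma_i-\phi\zeta_i=\cD_iH_i$, where $|H_i|\le C/m$ on
$[-1,1]$ and $H_i$ is locally constant for $|s|>2/3$. The terms containing
$\psi-3\phi$ or $\eta_i$ add up, near each $z_n$, to a translate of
$m^{-3}\rho^{-e}G(s/\rho)$. Here $G\in C_0^\infty((-8,8))$ is a fixed even
function with zero integral, and so it is the $e$-th derivative of a function
in $C_0^\infty((-8,8))$. These terms contribute $O(m^{-3})$ to $H_i$.

The other terms add up to $(\widetilde\phi-\phi)\zeta_i$. By the choice of $M$,
$\rho$ and $\varepsilon$, the function $\widetilde\phi$ is a probability
density with mass $1/M$ near each $z_n$. The distribution functions of
$\widetilde\phi$ and $\phi$ differ by at most $2/M+\max\phi/m$, and they
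coincide for $|s|\ge2/3$. Integrating $e$ times from $-1$ proves the claim.

3. Put $W=\chi\sum_jH_j(y_j)$. If $|y_i|>3/4$ for some $i$, then
$$
\cD_i(F^\zeta+W)=\delta\one+(\cD_i\chi)\sum_jH_j>0
$$
for large $m$, so $F^\zeta+W$ is good at $y$. In $[-3/4,3/4]^{\cI}$ we have
$\cD_i(F^\zeta+W)=\delta\one+\Sigma_i(y_i)$ for all $i$. As rectangles take all
products of intervals $|y_i-z|<\rho_i$, where $z$ is the centre of a cell in
direction $i$. A cell is nonnegative for $|s-z|\ge\rho/2$. Hence outside the
cores $\Sigma_i(y_i)\ge0$ for some $i$, which gives (a). On $[-1,1]$ we have
$\Pi_\omega=\delta\one+\phi\,(\omega-3\delta\one)$, and
$\varepsilon\zeta_i\ge-\delta\one$ for large $m$. This gives (b).
\end{proof}

For distinct $j,k\in\cI$ define the {\it standard} tuple $\zeta^{jk}$ by
$$
\zeta^{jk}_j=(1,-4),\qquad\zeta^{jk}_k=(-4,1),\qquad
\zeta^{jk}_i=-\one\quad(i\ne j,k).
$$
A {\it box of size} $r$ is a rectangle with $\rho_0=r^2$ and $\rho_i=r$ for
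$i\ne0$. The point of the next lemma is that $N$ does not depend on $r$.

\begin{lemma}\label{block}
There is $C$ such that for every large $m$ there is $N$ with the following
property. For all small $r>0$ and every standard $\zeta$ there are a smooth $W$
with $\operatorname{supp}W\subset\operatorname{supp}\chi$ and $|W|\le C/m$, and
at most $N$ disjoint boxes of size $r$ in $(-3/4,3/4)^{\cI}$, such that

{\rm(a)} $F^\zeta+W$ is good in $\overline Q$ outside the cores of the boxes;

{\rm(b)} in each box $F^\zeta+W$ dominates some $(\zeta',\Lambda)$, where
$\zeta'$ is standard and $\frac12m^{-9}I\le\Lambda\le m^{-9}I$.

\noindent
If $0\in\cI$, the same holds, with another $W$, for the boxes translated in
time by any $\sigma\in[0,1/m]$.
\end{lemma}

\begin{proof}
Let $\zeta=\zeta^{jk}$ and choose $l\in\cI\setminus\{j,k\}$. We apply Lemma
\ref{move} three times with the same $m$. The second and third applications are
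made inside the rectangles already obtained, by means of \eqref{transplant}.

1. Take $\cJ=\{l\}$ and $\eta_l=(3/2,-3/2)$. Consider a rectangle with the sign
$+$. Rectangles with the sign $-$ are treated in the same way, after exchanging
$j$ with $k$ and the two components of $\R^2$.

2. In this rectangle take $\cJ=\{j\}$ and $\eta_j=(-3,3/5)$. In a new rectangle
with the sign $-$, the dominated tuple $\zeta'$ has
$\zeta'_j=(3,-3/5)-4\delta\one$ and $\zeta'_k=(-4,1)-8\delta\one$. Hence
$$
3\zeta'_j+2\zeta'_k=(1,1/5)-28\delta\one>0 .
$$
So our function is good in the whole of such a rectangle. Indeed, if
$\phi(\hat y_j)\phi(\hat y_k)>0$, then
$3S_j^{\zeta'}/\phi(\hat y_j)+2S_k^{\zeta'}/\phi(\hat y_k)>0$. Otherwise one of
$S_j^{\zeta'}$, $S_k^{\zeta'}$ equals $\delta\one$. We discard these rectangles.

3. In each new rectangle with the sign $+$, take $\cJ=\cI\setminus\{j,l\}$ and
$\eta_i=0$. In the resulting rectangles our function dominates
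$(\zeta'',m^{-9}I)$, where
$$
\zeta''_l=(3/2,-3/2)-12\delta\one,\qquad
\zeta''_j=(-3,3/5)-8\delta\one,\qquad
\zeta''_i=-4\delta\one\quad(i\ne j,l).
$$
These vectors exceed $(1,-2)$, $(-4,1/2)$ and $(-1,-1/2)$, respectively. Thus
$S_i^{\zeta''}\ge\Lambda_0S_i^{\zeta^{lj}}$ for all $i$, with
$\Lambda_0=\operatorname{diag}(1,1/2)$. This gives (b), and (a) holds by
construction.

Each direction belongs to $\cJ$ in exactly one of the three steps. So each
final half-side is the product of two prescribed powers of $m$ and one factor
that can be any sufficiently small number. For the direction $l$ the prescribed
factors are the same for both signs in Step~1. Hence, for small $r$, all final
rectangles can be made boxes of size $r$. There are at most
$N=(4m^4)^{3|\cI|}$ of them. The translation in time is made in Step~1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By a translation and a parabolic dilation we may take $[-2,1]$ as the time
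interval. In case (iii) put $q=\infty$.

1. {\it The iteration.} Fix $m$ so large that $|W|\le1/200$ in Lemma
\ref{block}. Then fix a small $r$ with
$$
r^2\le m^{-9}/4,\qquad N^3r<1/m,\qquad\text{and, in cases (i) and (iii),}\quad
Nr^{d/p+2/q-1}<1 .
$$
From now on, constants may depend on $m$ and $r$, but not on the generation
$n$.

The only box of generation $0$ is $Q$. Let $F_0=F^{\zeta_Q}$ with a standard
$\zeta_Q$, and let $\Lambda_Q=I$. Suppose that $F_n=(f_n,g_n)$ dominates
$(\zeta_B,\Lambda_B)$ in each box $B$ of generation $n$, with $\zeta_B$
standard. Let $W_B$ be given by Lemma \ref{block} for $\zeta_B$. Put
$F_{n+1}=F_n+\Lambda_BW_B(\hat y)$ in each such $B$, and $F_{n+1}=F_n$
elsewhere. The copies in $B$ of the boxes of the lemma are the {\it children}
of $B$, and all children form generation $n+1$. In case (ii) we use time
translations by multiples of $r$, to be specified in Step~4. In every case only
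finitely many different functions $F^{\zeta_B}+W_B$ occur.

Generation $n$ has at most $N^n$ boxes, all of size $r^n$. Since
$\Lambda_B\le m^{-9n}I$, we have $|F_n-F_0|\le1/100$. Put
$\Theta_B=r^{-2n}\Lambda_B$. Then
\begin{equation}\label{growth}
2\Theta_B\le\Theta_{B'}\le r^{-2}\Theta_B\quad\text{for every child $B'$ of $B$.}
\end{equation}
For $y\in Q$, let $B_n(y)$ be the smallest box of generation at most $n$ that
contains $y$. By domination and \eqref{transplant},
\begin{equation}\label{lower}
\cD_iF_n(y)\ge-C_0\Theta_{B_n(y)}\one\qquad(y\in Q,\ i\in\cI).
\end{equation}

2. {\it The coefficients.} By Lemma \ref{block}(a), compactness and a partition
of unity, there are a number $R$ and smooth maps
$\alpha_B\colon\overline Q\to[1,R]^{\cI}$ such that
$$
\sum_i\alpha_{B,i}\,\cD_i(F^{\zeta_B}+W_B)\ge\one
$$
outside the cores of the boxes of the lemma. Only finitely many different maps
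$\alpha_B$ are needed. Fix $\theta\in C_0^\infty(Q)$ with $0\le\theta\le1$ and
$\theta=1$ on $\operatorname{supp}\chi$. Let
$a^1\colon\R^{\cI}\to[1,R]^{\cI}$ be a smooth extension of $\alpha_Q$ that
equals $(1,\dots,1)$ outside a compact set. For $n\ge1$ put
$$
a^{n+1}=(1-\theta(\hat y))\,a^n+\theta(\hat y)\,\alpha_B(\hat y)
$$
in each box $B$ of generation $n$, and $a^{n+1}=a^n$ elsewhere. We claim that
\begin{equation}\label{sub}
\sum_ia^n_i\,\cD_iF_n(y)\ge r^2\Theta_{B_n(y)}\one
\quad\text{in $Q$ outside the cores of generation $n$.}
\end{equation}
Let $B$ be a box of generation $n\ge0$, and let $y\in B$ lie outside the cores
of its children. By \eqref{transplant} and \eqref{growth},
$$
\sum_i\alpha_{B,i}(\hat y)\,\cD_iF_{n+1}(y)\ge\Theta_B\one\ge
r^2\Theta_{B_{n+1}(y)}\one .
$$
For $n=0$ this is \eqref{sub} for $F_1$. Let $n\ge1$. If $\theta(\hat y)<1$,
then $y$ lies neither in the core of $B$ nor in a child of $B$, and
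$F_{n+1}=F_n$ near $y$. So, by induction, the same lower bound holds with $a^n$
in place of $\alpha_B$, and hence with $a^{n+1}$. Outside the boxes of
generation $n$ nothing changes. This proves \eqref{sub}.

On the children of $B$ we have $a^{n+1}=\alpha_B(\hat y)$. It follows that
\begin{equation}\label{grad}
|\nabla_xa^n|+|\nabla_x(a^{n+1}-a^n)|\le Cr^{-n}
\quad\text{in the boxes of generation $n$.}
\end{equation}
The sequence $a^n(y)$ is eventually constant unless $y$ belongs to boxes of all
generations. The set $Z$ of such points is null. Put $a=\lim a^n$ off $Z$ and
$a=a^1$ on $Z$. By \eqref{grad},
$$
\|\nabla_x(a^{n+1}-a^n)\|_{L^q_tL^p_x}\le CN^nr^{n(d/p+2/q-1)} .
$$
So $\nabla_xa\in L^q_tL^p_x$ in cases (i) and (iii).

3. {\it Two approximations of $a$.} Let $B$ be a box of generation $n$ with
$\zeta_B=\zeta^{jk}$, and let $\vartheta$ be the first diagonal entry of
$\Theta_B$. In $B$ we have $\cD_jf_n\ge\delta\vartheta$ and
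$\cD_if_n\ge-4\vartheta\max\phi$ for all $i$. Enlarge $R$ so that
$R\delta\ge1+4|\cI|\max\phi$. Define $a^{n,f}=a^n$ outside the cores of
generation $n$. In the core of $B$ let $a^{n,f}_j=R$ and $a^{n,f}_i=1$ for
$i\ne j$. Define $a^{n,g}$ in the same way, with $k$ in place of $j$. Then the
first component of \eqref{sub} holds in all of $Q$ with $a^{n,f}$ in place of
$a^n$, and the second one holds with $a^{n,g}$. Both maps equal $a$ outside the
boxes of generation $n$. In particular,
\begin{equation}\label{P}
\begin{gathered}
a^{n,f},a^{n,g}\in[1,R]^{\cI},\qquad a^{n,f}\to a,\quad a^{n,g}\to a\quad\text{a.e.},\\
\sum_ia_i^{n,f}\cD_if_n\ge0,\qquad\sum_ia_i^{n,g}\cD_ig_n\ge0,\qquad
|F_n-F_0|\le1/50\quad\text{in }Q .
\end{gathered}
\end{equation}

4. {\it The endpoint case} (ii). We modify the construction so that at each
time only boundedly many boxes contribute to $\nabla_xa$, while \eqref{P}
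remains true. Call a box {\it active} at time $t$ if $t$ belongs to its time
interval.

For the children of a given box, choose the translations $\sigma$ one after
another among the multiples of $r$ in $[0,1/m]$. Do this so that children of
two different siblings are never active at the same time. A pair of such
children excludes an interval of values of $\sigma$ of length $4r^2<r$. So at
most $N^3<1/(mr)$ values are excluded, and the choice is possible. By induction
on $n$, all boxes of generation $n+1$ that are active at time $t$ have the same
parent, which we denote by $B^t_n$. In particular, at most $N$ boxes of each
generation are active at time $t$. Let $n(t)$ be the last generation with an
active box, and let $n(t)=0$ if there is none. Since $Nr^2\le1/2$, we have
$n(t)<\infty$ for a.e. $t$.

Let $\varkappa\ge1$ be an integer to be chosen below. Put $\widetilde a=a$ at
times with $n(t)\le\varkappa$, and $\widetilde a=a^1$ at times with
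$n(t)=\infty$. At all other times put
$$
\widetilde a=a^1+\theta(\hat y)(a-a^1),
$$
where $\hat y$ are the coordinates in $B^t_{n(t)-\varkappa}$ and
$\theta(\hat y)=0$ outside this box. A function bounded by $Cr^{-n}$ and
supported in $N$ cubes of side $2r^n$ has $L^d(\R^d)$-norm at most $C'$. So
\eqref{grad}, applied for $n(t)-\varkappa\le n\le n(t)$, gives
$$
\sup_t\|\nabla_x\widetilde a(\cdot,t)\|_{L^d}\le C(\varkappa+1).
$$
Let $\widetilde a^{n,f}=\widetilde a$ at times with $n(t)<n$, and
$\widetilde a^{n,f}=a^{n,f}$ at other times. Define $\widetilde a^{n,g}$
likewise. Both sequences converge to $\widetilde a$ a.e.

It remains to correct $F_n$. For a box $B$ of generation $j$, let
$E_B\subset(-1,1)$ be the set of values of $\hat y_0$ at which some descendant
of $B$ of generation $j+\varkappa$ is active. Then
$|E_B|\le2(Nr^2)^\varkappa\le2^{1-\varkappa}$. Put
$$
\widetilde F_n=F_n+K_1\sum_B\theta(\hat y)
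\Bigl(\int_{-1}^{\hat y_0}1_{E_B}(u)\,du\Bigr)\Lambda_B\one,
\qquad K_1=r^{-2}(C_0R|\cI|+1),
$$
where the sum is over all boxes of generation at most $n$, each with its own
local coordinates. By \eqref{growth}, the sum of $\Theta_B$ over such boxes
containing $y$ is at most $2\Theta_{B_n(y)}$. Hence, for any weights
$w\in[1,R]^{\cI}$,
\begin{equation}\label{corr}
\sum_iw_i\cD_i(\widetilde F_n-F_n)(y)\ge
K_1\sum_{B\ni y}\theta(\hat y)1_{E_B}(\hat y_0)\Theta_B\one
-C_1K_12^{-\varkappa}\Theta_{B_n(y)}\one ,
\end{equation}
with $C_1$ independent of $n$ and $\varkappa$. Choose $\varkappa$ so large that
$C_1K_12^{-\varkappa}\le r^2$ and $|\widetilde F_n-F_n|\le1/100$.

We check that $\sum_i\widetilde a^{n,f}_i\cD_i\widetilde f_n\ge0$ in $Q$. Where
$\widetilde a^{n,f}=a^{n,f}$, this follows from Step~3 and \eqref{corr}. Let
$y=(t,x)$ be any other point. Then $\varkappa<n(t)<n$ and
$\widetilde a(y)\ne a(y)$. So $y$ lies in a box of generation $1$, but not in a
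child of $B^t_{n(t)-\varkappa}$. Hence the generation $j$ of $B_n(y)$ satisfies
$1\le j\le n(t)-\varkappa$. The parent $B=B^t_{j-1}$ of $B_n(y)$ has an active
descendant of generation $j-1+\varkappa$. Thus
$\theta(\hat y)1_{E_B}(\hat y_0)=1$ for this $B$, and the first term on the
right in \eqref{corr} is at least $K_1r^2\Theta_{B_n(y)}\one$. By
\eqref{lower} and the choice of $K_1$, the required inequality follows. The
argument for $\widetilde g_n$ is the same.

So \eqref{P} holds for the new objects, with the original $F_0$, and we drop
the tildes. The new $F_n$ is a finite sum of smooth functions multiplied by
Lipschitz functions of $t$, so It\^o's formula applies to it.

5. {\it Nonuniqueness.} Put $A=\operatorname{diag}(a_1/a_0,\dots,a_d/a_0)$,
where $a_0=1$ in case (iii). Then $R^{-1}I\le A\le RI$, and $A$ has the
regularity stated in the theorem. Define $A^{n,f}$ and $A^{n,g}$ in the same
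way. The set $\cM_\nu$ is convex. Its elements are probability solutions, as
one sees by testing with $\varphi(x/k)$, where $\varphi=1$ near the origin, and
letting $k\to\infty$. So it suffices to show that $\cM_\nu$ has more than one
element. Suppose that it does not. Then, by Lemma \ref{marg}, the martingale
problem for $A$ with law $\nu$ at time $-2$ has at most one solution.

The martingale problems for $A^{n,f}$ and $A^{n,g}$ with this initial law have
solutions $P^{n,f}$ and $P^{n,g}$, which form a tight family. By \eqref{kry}
and the a.e. convergence of the coefficients, every limit point solves the
problem for $A$; for these facts see \cite[Section 2.6]{Kr80}. Thus both
sequences converge weakly to the same measure $P$.

Let $Y_t=(t,X_t)$ in cases (i) and (ii), and $Y_t=X_t$ in case (iii). Put
$$
\tau=1\wedge\inf\{t\ge-1\colon X_t\notin(-1,1)^d\},\qquad U=f_0+g_0 .
$$
We have $U(Y_{-1})=0$ when $X_{-1}=0$. Take a continuous $h\ge0$ with $h(0)>0$
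and with such a small support in $(-1,1)^d$ that $U(Y_{-1})\ge-1/100$ whenever
$h(X_{-1})>0$. By \eqref{P} and It\^o's formula,
$E^{n,f}[h(X_{-1})(f_n(Y_\tau)-f_n(Y_{-1}))]\ge0$. Hence
$$
E^{n,f}\bigl[h(X_{-1})\bigl(f_0(Y_\tau)-f_0(Y_{-1})+1/25\bigr)\bigr]\ge0,
$$
and the same holds for $g_0$ and $P^{n,g}$. Under $P$ each coordinate is a
Brownian motion run with a strictly increasing clock, so it crosses the level
$\pm1$ as soon as it reaches it. Hence the functional in brackets is bounded
and $P$-a.s. continuous. Passing to the limit and adding, we get
\begin{equation}\label{contra}
E\bigl[h(X_{-1})\bigl(U(Y_\tau)-U(Y_{-1})+2/25\bigr)\bigr]\ge0 .
\end{equation}

On the other hand, $U=\sum_iU_i(y_i)$, where $\cD_iU_i=2\delta-c_i\phi$ and
$c_i\in\{2,3\}$. For $i\ne0$ we have $U_i\le\delta$ on $[-1,1]$ and
$U_i(\pm1)\le\delta-1/2$. Also $U_0\le4\delta$ and $U_0(1)\le4\delta-2$. Since
$(d+4)\delta\le1/100$, we get $U\le1/100$ on $\overline Q$, and $U\le-49/100$
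at the points of $\overline Q$ with $y_0=1$ or with $|y_i|=1$ for some $i\ne0$.
In cases (i) and (ii), $Y_\tau$ is such a point. In case (iii) we have
$A\ge I$, so $|X_t|^2-2dt$ is a submartingale. On $\{h(X_{-1})>0\}$ this gives
$E[\tau+1\,|\,\cF_{-1}]\le1/2$, and so $P(\tau=1\,|\,\cF_{-1})\le1/4$. In all
cases, therefore,
$$
E[U(Y_\tau)\,|\,\cF_{-1}]\le-1/4\quad\text{on }\{h(X_{-1})>0\}.
$$
Hence the left side of \eqref{contra} is at most
$(-\frac14+\frac1{100}+\frac2{25})\,Eh(X_{-1})$. By the support theorem for
bounded uniformly elliptic coefficients \cite[Exercise 6.7.5]{SV}, the law of
$X_{-1}$ charges every ball. So this bound is negative, which contradicts
\eqref{contra}.
\end{proof}

\begin{remark}\rm
By Theorem \ref{exist}, and the proof just given, uniqueness in law fails for
the equation $dX_t=\sqrt{2A(X_t,t)}\,dW_t$ with any initial distribution. This
includes the case $d=2$. In cases (i) and (iii) the matrix $A$ is smooth
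outside the compact set $Z$. The Hausdorff dimension of $Z$ is at most
$\ln N/\ln(1/r)$, and so it can be made arbitrarily small. This is consistent
with Safonov's uniqueness theorem for small sets of discontinuity \cite{Sa94}:
the admissible dimension there depends on the ellipticity constant, and our
constant $R$ depends on $r$. We have not tried to optimize $R$.
\end{remark}

\end{document}
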